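\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introone}{Theorem~\ref{thm:reduction}}
\newtheorem*{introtwo}{Theorem~\ref{thm:main}}

\title{A Short Proof that the Geometric Mining Pool\\ is Socially Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mining pool divides each block reward among the miners who have worked for it. Fisch, Pass, and shelat showed that when miners have discounted power utility, a pool with suitably chosen geometrically decaying payments has the highest steady-state utility, even among pools that are randomized and depend on their entire history.

We give a short, self-contained proof of this theorem. It consists of one change in the order of summation and one tangent-line inequality. The first step also gives their reduction to fixed-rule pools for every concave utility function, in a quantitative form that applies to pools with no steady state.
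\end{abstract}

\section{Introduction}

A Bitcoin miner~\cite{Nak08} who works alone is paid a large amount very rarely. Most miners would prefer a smoother income, and so they form \emph{pools}. Paying each reward out to many past contributors lowers their risk, but it also makes them wait, and a pool operator has to balance the two effects. Fisch, Pass, and shelat~\cite{FPS17} modeled this tradeoff and found the best way to resolve it. The purpose of this paper is to simplify their proof.

We first recall the problem and then describe the argument.

\subsection{Overview of Mining Pools}

The members of a pool show that they are working by submitting \emph{shares}, which are near-solutions to the mining puzzle. With probability $p$ a share is a full solution, or \emph{block}, and earns the pool a reward $B$. The operator then splits this reward among the shares submitted so far. A miner values a payment $x$ that arrives $i$ shares after his own at $\delta^i u(x)$, where $u$ is concave and $\delta<1$. If the expected utility of the $k$th share converges as $k$ grows, the limit is the pool's \emph{steady-state utility}. The design question is:
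\begin{quote}
\emph{Which way of splitting the rewards has the highest steady-state utility?}
\end{quote}
In a \emph{fixed-rule} pool, the payment that a share receives from a block depends only on how long before the block it was submitted. An example is the \emph{geometric pool}, whose payments decay exponentially with age. A general pool may instead base its payments on everything that has happened.

\subsection{Our Results}

\paragraph{Main Theorems.}
We reprove the two theorems highlighted in~\cite{FPS17} (Theorems~3.1 and~3.3 of the arXiv version), with no added hypotheses. The first says that a pool gains nothing from remembering its history. The second is their main theorem.

\begin{introone}[Informal]
For every concave utility function, a pool that is optimal among fixed-rule pools is steady-state optimal among all pools.
\end{introone}

\begin{introtwo}[Informal]
Let $u(x)=x^\alpha$ with $0<\alpha<1$, and let $\theta=\delta^{1/(1-\alpha)}$. The geometric pool that pays $B(1-\theta)\theta^i$ to the share submitted $i$ steps before a block is steady-state optimal.
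\end{introtwo}

\paragraph{The idea of the proof.}
Utility is defined share by share, whereas the budget is imposed block by block. We therefore add up the utilities of the first $n$ shares and sort the total by the block that made each payment. The payments of any one block, taken by themselves, form a fixed rule. So each of the first $n$ potential blocks contributes at most the best fixed-rule utility, and the later ones contribute a geometric series. Dividing by $n$ proves the first theorem. For the second, the geometric rule has the same discounted marginal utility at every age, so the tangent lines of $u$ show that no other fixed rule is better.

\paragraph{Earlier work.}
The model and both optimality statements are due to Fisch, Pass, and shelat~\cite{FPS17}, and theirs is the only earlier proof we know. To reduce to fixed rules, they approximate a pool by one with a finite payment window, select a subsequence of shares with bounded expected reward, and extract a limiting rule by the Bolzano--Weierstrass theorem. To find the best fixed rule, they solve finite-dimensional truncations using Lagrange multipliers and the signs of the minors of a bordered Hessian, and then pass to the limit by uniform convergence. Our proof needs none of these steps. Its closest antecedent is their Claim~4, which counts the expected \emph{reward} of the first $n$ shares of a finite-window pool. Counting \emph{discounted utility} instead is what removes both the window and the compactness argument. The equal-marginal-utility condition that we use appears in their Claim~8.

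Both of our tools are classical in economics. Sorting the welfare of overlapping generations by date rather than by generation is used, for example, by Calvo and Obstfeld~\cite{CO88}. Finding the best fixed rule is a discounted cake-eating problem, and certifying an optimal plan by a supporting price is a standard method; see Gale~\cite{Gal67}. Exponentially decaying pool payments go back to Slush's pool and to Rosenfeld's geometric method~\cite{Ros11}. Pool rules have also been studied from the standpoints of incentives~\cite{SBBR16} and axiomatic fairness~\cite{CHP21}. The proofs below do not rely on any result from these papers.

\section{The Utility Model}\label{sec:model}

We use the model of~\cite{FPS17}. Fix a reward $B>0$, a block probability $0<p\le 1$, and a discount parameter $0<\delta<1$.\footnote{If $\delta=0$, the geometric pool is solo mining, and the main theorem is just the inequality $E[X^\alpha]\le B^\alpha$ for $X\ge0$ with $E[X]\le B$.}

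\subsection{Mining Pools}

Shares are numbered $t=1,2,\dots$, and each is independently a block with probability $p$. A share that is not a block triggers no payments. For $k\le t$, let $X_{k,t}$ be the payment made to share $k$ at time $t$, conditioned on share $t$ being a block. This is a random variable, which may depend in any way on the pool's history and on the operator's coins. All we use about the pool is that
\begin{equation}\label{eq:budget}
X_{k,t}\ge 0
\qquad\text{and}\qquad
\sum_{k=1}^{t}E[X_{k,t}]\le B\quad\text{for every } t .
\end{equation}

\begin{definition}
A \textbf{pool} is a family of random variables $(X_{k,t})_{1\le k\le t}$ satisfying~\eqref{eq:budget}.
\end{definition}

This includes every allocation rule of~\cite{FPS17}, as well as rules that meet the budget only in expectation.

\subsection{Player Utility}

Let $u:[0,\infty)\to\mathbb{R}$ be concave. Adding a constant to $u$ shifts the utility of every share in every pool by the same amount, so we normalize $u(0)=0$.

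\begin{definition}
The \textbf{discounted expected utility} of the $k$th share is
\[
U_k=p\sum_{t\ge k}\delta^{t-k}\,E[u(X_{k,t})].
\]
\end{definition}

A concave function lies below an affine function. Hence $E[u(X)]$ is bounded above, uniformly over all $X\ge0$ with $E[X]\le B$, and discounted series of such terms converge in $[-\infty,\infty)$. For $u(x)=x^\alpha$ the terms are nonnegative, so the sums are finite.

\subsection{Pool Optimality}

\begin{definition}
A pool is \textbf{steady-state fair} if $(U_k)$ is a convergent sequence of real numbers. The limit is its \textbf{steady-state utility}. Such a pool is \textbf{steady-state optimal} if no steady-state fair pool has a larger steady-state utility.
\end{definition}

\begin{definition}
A \textbf{fixed rule} is a sequence $Y=(Y_0,Y_1,\dots)$ of nonnegative random variables, possibly constant, with $\sum_{i\ge0}E[Y_i]\le B$. Its \textbf{value} is
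\[
F(Y)=p\sum_{i\ge0}\delta^i\,E[u(Y_i)].
\]
We write $F^*$ for the supremum of $F$ over all fixed rules, and call $Y$ \textbf{optimal} if $F(Y)=F^*$.
\end{definition}

The uniform bound above and the all-zero rule show that $0\le F^*<\infty$. In the pool that follows $Y$, the payment $X_{k,t}$ is distributed as $Y_{t-k}$. Thus $U_k=F(Y)$ for every $k$, and the value of a fixed rule is the steady-state utility of its pool.

\section{The Optimal Pool}\label{sec:optimal}

We prove the following two theorems.

\begin{theorem}\label{thm:reduction}
For every concave $u$ with $u(0)=0$, every pool, and every $n\ge1$,
\begin{equation}\label{eq:bound}
\sum_{k=1}^{n}U_k\;\le\;\Bigl(n+\frac{\delta}{1-\delta}\Bigr)F^*.
\end{equation}
Consequently, every steady-state fair pool has steady-state utility at most $F^*$, and a pool that follows an optimal fixed rule is steady-state optimal.
\end{theorem}

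\begin{theorem}\label{thm:main}
Let $u(x)=x^\alpha$ with $0<\alpha<1$, and let $\theta=\delta^{1/(1-\alpha)}$. The geometric pool, which follows the fixed rule
\[
x_i=B(1-\theta)\theta^i\qquad(i\ge0),
\]
is steady-state optimal. Its steady-state utility is $pB^\alpha(1-\theta)^{\alpha-1}$.
\end{theorem}

\subsection{From arbitrary pools to fixed rules}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Fix $n$. Among the first $n$ shares, a block at time $t$ can pay those numbered up to $m_t=\min(t,n)$. List these payments from the newest share to the oldest, and pad with zeros:
\[
Y^{(t)}=(X_{m_t,t},\,X_{m_t-1,t},\,\dots,\,X_{1,t},\,0,\,0,\,\dots).
\]
By~\eqref{eq:budget} this is a fixed rule, so $F(Y^{(t)})\le F^*$. Exchanging the finite sum over $k$ with the sum over $t$, and using $u(0)=0$, we get
\[
\sum_{k=1}^{n}U_k
=\sum_{t\ge1}\;p\sum_{k=1}^{m_t}\delta^{t-k}E[u(X_{k,t})]
=\sum_{t\ge1}\delta^{t-m_t}F(Y^{(t)})
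\le(n+\delta+\delta^2+\cdots)\,F^*,
\]
which is~\eqref{eq:bound}. If $U_k\to U$, then the averages $\frac1n\sum_{k\le n}U_k$ also tend to $U$, so $U\le F^*$. A pool that follows an optimal fixed rule attains this bound.
\end{proof}

\subsection{The best fixed rule for power utility}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $x_i$ are positive and sum to $B$, so $x=(x_i)$ is a fixed rule. Since $\delta\theta^{\alpha-1}=1$, the discounted marginal utility $\delta^iu'(x_i)=\alpha x_0^{\alpha-1}$ is the same positive number $\lambda$ for every $i$. As $u$ lies below its tangent at $x_i$,
\begin{equation}\label{eq:tangent}
\delta^iu(y)\le\delta^iu(x_i)+\lambda(y-x_i)\qquad\text{for all }y\ge0.
\end{equation}
Given any fixed rule $Y$, put $y=Y_i$, take expectations, and sum over $i$:
\[
F(Y)\le F(x)+p\lambda\Bigl(\sum_{i\ge0}E[Y_i]-B\Bigr)\le F(x).
\]
So $x$ is an optimal fixed rule, and its pool is steady-state optimal by Theorem~\ref{thm:reduction}. Finally, $\delta\theta^\alpha=\theta$ gives $F(x)=p\,x_0^\alpha\sum_{i\ge0}\theta^i=pB^\alpha(1-\theta)^{\alpha-1}$.
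\end{proof}

\subsection{Remarks}

The proofs are now complete. We add four observations that they do not depend on.

\paragraph{Deterministic rules and uniqueness.}
By Jensen's inequality, replacing each $Y_i$ by $E[Y_i]$ does not lower the value of a fixed rule. So $F^*$ is unchanged if only deterministic rules are allowed. Moreover, an optimal fixed rule exists exactly when $\sum_i\delta^iu(y_i)$ has a maximizer subject to $y_i\ge0$ and $\sum_iy_i\le B$, which is Theorem~3.2 of~\cite{FPS17}. For power utility, \eqref{eq:tangent} is strict unless $y=x_i$, so the geometric rule is the only optimal fixed rule, up to events of probability zero.

\paragraph{Pools without a steady state.}
Inequality~\eqref{eq:bound} assumes no convergence. For power utility, it shows that the geometric pool maximizes $\limsup_n\frac1n\sum_{k\le n}U_k$ over \emph{all} pools. It also shows that no pool can improve on the geometric pool's average over the first $n$ shares by more than a factor $1+\frac{\delta}{(1-\delta)n}$.

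\paragraph{The first few blocks.}
At time $t$ there are only $t$ shares to pay, so the geometric rule leaves $B\theta^t$ unspent. An operator who must pay out the whole reward can divide this remainder among those shares in any way. Since $(a+b)^\alpha\le a^\alpha+b^\alpha$, doing so raises $U_k$ by at most $pB^\alpha\theta^{\alpha k}/(1-\delta)$. This tends to $0$, so the resulting pool is also steady-state optimal.

\paragraph{Why we count utility rather than reward.}
One might try to prove Theorem~\ref{thm:reduction} by arguing that some share has expected reward at most $pB$. This is false. If blocks at times $2k-1$ and $2k$ are paid entirely to share $k$, then every share has expected reward $2pB$. Such a pool pays later and later, and its utilities $U_k=p(\delta^{k-1}+\delta^k)u(B)$ tend to $0$. In our proof, the factor $\delta^{t-m_t}$ accounts for all delayed payments of this kind.

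\section{Future Work}

The argument treats each block separately. This is possible because utility is additive over time and a block's reward is spent as soon as it is earned. It does not cover pools that save rewards for future shares, large miners whose utility is not additive over their shares, or miners who move strategically between pools. These questions are raised in~\cite{FPS17}, and it would be interesting to know whether a similar count helps with any of them.

\end{document}
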